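\documentclass[preprint,nopreprintline,3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\AND}{\textsc{And}}
\newcommand{\OR}{\textsc{Or}}
\newcommand{\aop}{\textsc{And}-\textsc{Or} path}
\newcommand{\AOP}{\textsc{And}-\textsc{Or} Path}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cupdot}{\mathbin{\dot\cup}}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Structure Theorem for Delay-Optimum \AOP{} Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

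\begin{abstract}
The carry bits of a binary adder are \aop{}s, that is, functions of the form
$t_0 \lor (t_1 \land (t_2 \lor \cdots))$.
Brenner, Hermann and Silvanus described the smallest delay-optimum formulas for these functions and for their non-alternating generalization: the output gate always combines two sub-paths of a special form.
From this structure theorem, they derived exact algorithms for $m$ inputs that take time $\bigO(3^m)$ in general and $\bigO(2.02^m)$ for the depth of \aop{}s.

We prove the structure theorem in a few lines, by substituting constants into a single chain of inequalities.
The algorithmic result also admits a shorter proof.
Counting decompositions by inclusion--exclusion, instead of listing them, solves the general problem in time $\bigO(m^3 2^m)$, which is below all of their bounds.
For the depth of \aop{}s, the same algorithm runs in time $\bigO(1.619^m)$.
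\end{abstract}

\begin{keyword}
adder circuits \sep And-Or paths \sep delay optimization \sep monotone formulas \sep inclusion--exclusion
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper is about the fastest circuits for \emph{generalized \aop{}s}, the Boolean functions
\begin{equation}\label{eq-path}
 h = t_0 \circ_0 \bigl(t_1 \circ_1 \bigl( \cdots (t_{m-2} \circ_{m-2} t_{m-1}) \cdots \bigr)\bigr),
 \qquad \circ_0, \dotsc, \circ_{m-2} \in \{\land, \lor\}.
\end{equation}
If the two operations alternate, $h$ is an \emph{\aop{}}.
Circuits consist of two-input \AND{} and \OR{} gates.
Each input becomes available at a given arrival time, and each gate takes one unit of time.
The time at which the output is ready is the \emph{delay}, which is the depth if all inputs arrive at time $0$.

The motivation is binary addition.
The carries of an $n$-bit adder satisfy $c_1 = g_0$ and $c_{i+1} = g_i \lor (p_i \land c_i)$, where $g_i$ and $p_i$ are the generate and propagate signals.
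Unrolled, $c_n$ is an \aop{} on $2n-1$ inputs, and its optimum depth is the optimum depth of the whole carry computation.

\subsection{Previous Work}

The prefix circuit of Kogge and Stone~\cite{KS} realizes an \aop{} on $2n-1$ inputs with depth at most $2\lceil \log_2 n\rceil$.
For $m$ inputs, the optimum depth is $\log_2 m + \log_2\log_2 m + \bigO(1)$, where the lower bound is due to Commentz-Walter~\cite{CW} and the upper bound to Grinchuk~\cite{Gr09}.
Exact values have been computed by exponential-time algorithms.
Grinchuk~\cite{Gr13} uses a table with $2^m$ entries, which are combined in pairs.
Hegerfeld~\cite{He} achieves time $\bigO(2.45^m)$ by working with protocols for Karchmer--Wigderson games~\cite{KW}.
Our account of these two algorithms, and of Lemma~1 of~\cite{CW} below, follows~\cite{BHS}.

Brenner, Hermann and Silvanus~\cite{BHS} treat arbitrary gate types and arrival times.
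Their central result is a structure theorem \cite[Theorem~3.4]{BHS}, which determines the two functions entering the output gate of a smallest delay-optimum formula.
The proof builds on Lemma~1 of~\cite{CW}.
It relates the prime implicants of a disjunction to those of its two operands and then shows, by an exchange argument with a case distinction, that the operands have neither common nor additional prime implicants.
We know of no later simplification.

The theorem leads to a dynamic program that takes time $\bigO(3^m)$ in general and $\bigO(2.45^m)$ for \aop{}s \cite[Theorem~4.1]{BHS}.
For the depth of \aop{}s, a normalization of sub-problems and an analysis of certain ternary strings give $\bigO(2.02^m)$ \cite[Theorem~5.6]{BHS}.

\subsection{Our Contributions}

We give a short proof of the structure theorem in its full generality.
It uses only the distributive law, monotonicity, and the fact that constants can be removed from a formula.
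Two of its ingredients are known.
Assigning each term of a function to a predecessor of an \OR{} gate is the basic step in~\cite{CW,KW}, and setting an input to $0$ in one sub-formula to contradict minimality is the idea of \cite[Lemma~3.3]{BHS}.
The simplification is to make all these substitutions at once.
The lower and upper bound on each sub-formula then coincide, so its prime implicants never have to be examined.

We also shorten the way from the structure theorem to the bound $\bigO(2.02^m)$.
The recursion given by the theorem is a covering product in the sense of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite[Section~2.5]{BHKK}.
Their method, which rests on Yates's algorithm~\cite{Ya}, solves the general problem in time $\bigO(m^3 2^m)$.
This implies all three bounds above, with no normalization and no analysis of strings.
If we do identify sub-problems as in \cite[Section~5]{BHS}, we obtain $\bigO(1.619^m)$ for the depth of \aop{}s.
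These are worst-case bounds; we do not revisit the implementation or the computed depths in~\cite{BHS}.

Section~\ref{sec-prelim} fixes notation, and Section~\ref{sec-structure} proves the structure theorem.
The two algorithmic results follow in Sections~\ref{sec-alg} and~\ref{sec-depth}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Boolean Functions and Circuits}

A \emph{formula} is a rooted binary tree whose inner vertices are \AND{} and \OR{} gates and whose leaves are labeled with inputs or with the constants $0$ and $1$.
Its \emph{size} is the number of gates.
Given arrival times $a(t_i) \in \mathbb N$, a leaf $t_i$ has \emph{delay} $a(t_i)$, a constant has delay $-\infty$, and $C_1 \circ C_2$ has delay one more than the larger delay of $C_1$ and $C_2$.
Every circuit unfolds into a formula with the same delay, so we only consider formulas.
We write $\opt(f)$ for the minimum delay of a formula for $f$.

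Boolean functions are compared pointwise, and every formula computes a monotone function.
Exchanging $\land$ with $\lor$ and $0$ with $1$ turns a formula for $f(t)$ into one for the dual function $\neg f(\neg t)$, with the same size and delay.
We refer to this symmetry as \emph{duality}.

Call a formula \emph{lean} if every smaller formula for the same function has larger delay.
In particular, a formula of minimum size among the delay-optimum ones is lean.

\begin{observation}\label{obs-lean}
A lean formula with at least one gate has no constant leaf.
Indeed, a gate with a constant predecessor computes the same function as one of its two predecessors, and can be replaced by it.
\end{observation}

\subsection{Generalized \AOP{}s}

The following notions are those of~\cite{BHS}.

\begin{definition}
Let $h$ be as in~\eqref{eq-path} and $\circ \in \{\land,\lor\}$.
An input $t_i$ with $i \le m-2$ and $\circ_i = \circ$ is a \emph{$\circ$-signal}.
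The \emph{same-gate set} $S^\circ(h)$ consists of the $\circ$-signals and the last input $t_{m-1}$.
Every non-empty set of inputs $t_{i_0}, \dotsc, t_{i_k}$ with $i_0 < \dots < i_k$ defines a \emph{sub-path}
$t_{i_0} \circ_{i_0} (\cdots (t_{i_{k-1}} \circ_{i_{k-1}} t_{i_k})\cdots)$.
For $\emptyset \ne A \subseteq S^\circ(h)$, the \emph{special sub-path} $h_A$ is the sub-path on $A$ and on those inputs outside $S^\circ(h)$ that precede the last element of $A$.
The gate type $\circ$ will be clear from the context.
\end{definition}

Let $\circ = \lor$ and $S = S^\lor(h)$.
For $s \in S$, let $\pi_s$ be the conjunction of $s$ and all $\land$-signals preceding $s$.
Multiplying out gives
\begin{equation}\label{eq-dnf}
 h = \bigvee_{s \in S} \pi_s
 \qquad\text{and}\qquad
 h_A = \bigvee_{s \in A} \pi_s \quad (A \subseteq S),
\end{equation}
where we put $h_\emptyset := 0$.
As $s$ is the only element of $S$ in $\pi_s$, we can read off the following.

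\begin{observation}\label{obs-dnf}
Let $A \subseteq S$.
\begin{enumerate}
 \item[(a)] Setting the inputs in $S \setminus A$ to $0$ turns $h$ into $h_A$.
 \item[(b)] The function $h_A$ depends essentially on $s \in S$ if and only if $s \in A$.
 (For $s \in A$, set exactly the inputs of $\pi_s$ to $1$, and then switch $s$ to $0$.)
\end{enumerate}
\end{observation}

By (b) and its dual, $h$ depends essentially on all its inputs.
So for $m \ge 2$, every formula for $h$ has the form $C_1 \circ C_2$.

\section{Structure Theorem}\label{sec-structure}

Theorem~3.4 of~\cite{BHS} is the following statement for delay-optimum formulas of minimum size.

\begin{theorem}[Structure theorem]\label{thm-structure}
Let $h$ be a generalized \aop{} on $m \ge 2$ inputs with arbitrary arrival times.
Let $C = C_1 \circ C_2$ be a lean formula for $h$, and let $f_k$ be the function computed by $C_k$.
Then there is a partition $S^\circ(h) = S_1 \cupdot S_2$ into non-empty sets such that, for $k \in \{1,2\}$,
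\[ f_k = h_{S_k}, \]
and $f_k$ depends essentially on every input in $S_k$ and on no input in $S_{3-k}$.
\end{theorem}

\begin{proof}
By duality, assume $\circ = \lor$.
Given $s \in S^\lor(h)$, set exactly the inputs of $\pi_s$ to $1$.
Then $h = 1$, so $f_k = 1$ for some $k$, and $\pi_s \le f_k$ because $f_k$ is monotone.
Choose one such $k$ and put $s$ into $S_k$.
By~\eqref{eq-dnf}, the resulting partition satisfies
\[ h_{S_k} \;\le\; f_k \;\le\; h \qquad (k = 1,2). \]
Now set the inputs in $S_{3-k}$ to $0$.
The left side does not change, and the right side becomes $h_{S_k}$ by Observation~\ref{obs-dnf}(a).
So this substitution turns $C_k$ into a formula $C_k'$ for $h_{S_k}$.

Hence $C_1' \lor C_2'$ computes $h$.
It has the size of $C$ and no larger delay, so it is lean and has no constant leaf.
Thus no leaf was substituted, which means $C_k' = C_k$ and $f_k = h_{S_k}$.
If $S_k$ were empty, $C_{3-k}$ alone would compute $h$, and $C$ would not be lean.
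The statement on essential inputs is Observation~\ref{obs-dnf}(b).
\end{proof}

For the algorithms, it is convenient to let the two parts overlap.

\begin{corollary}\label{cor-rec}
Every generalized \aop{} $g$ on at least two inputs satisfies
\begin{equation}\label{eq-rec}
 \opt(g) = 1 + \min \Bigl\{ \max\{\opt(g_A), \opt(g_B)\} \;:\;
 \circ \in \{\land,\lor\},\ A, B \ne \emptyset,\ A \cup B = S^\circ(g) \Bigr\}.
\end{equation}
The minimum is attained by disjoint sets $A$ and $B$, for which $g_A$ and $g_B$ have fewer inputs than $g$.
\end{corollary}

\begin{proof}
By~\eqref{eq-dnf} and its dual, $g = g_A \circ g_B$ whenever $A \cup B = S^\circ(g)$, which gives ``$\le$''.
Theorem~\ref{thm-structure}, applied to a smallest delay-optimum formula for $g$, gives ``$\ge$'' with disjoint sets.
\end{proof}

\section{General Algorithm}\label{sec-alg}

We evaluate~\eqref{eq-rec} for all $2^m-1$ sub-paths of $h$, one delay value at a time.
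As in~\cite{BHS}, arithmetic operations and memory accesses have unit cost.
Apart from delays, all our numbers have $\bigO(m)$ bits.

Suppose that some sub-paths are \emph{marked}.
For a sub-path $g$, let $\mu_\circ(g)$ be the number of ordered pairs $(A,B)$ of non-empty sets such that $A \cup B = S^\circ(g)$ and both $g_A$ and $g_B$ are marked.
The next lemma is the fast covering product of~\cite{BHKK}, carried over to sub-paths.

\begin{lemma}\label{lem-cover}
Assume that, for every sub-path $g$, we have pointers to its special sub-paths $g_{S^\circ(g) \setminus \{s\}}$.
Then all values $\mu_\circ(g)$ can be computed with $\bigO(m)$ operations per sub-path.
\end{lemma}

\begin{proof}
Write $S = S^\circ(g)$.
For $\emptyset \neq A \subseteq X \subseteq S$, the definition of special sub-paths gives
\begin{equation}\label{eq-nest}
 S^\circ(g_X) = X \qquad\text{and}\qquad (g_X)_A = g_A.
\end{equation}
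For an integer-valued function $u$ on the sub-paths and $\varepsilon = \pm 1$, define
\begin{equation}\label{eq-Z}
 (Z_\varepsilon u)(g) := \sum_{\emptyset \ne X \subseteq S} \varepsilon^{|S \setminus X|}\, u(g_X).
\end{equation}
Let $\chi$ be the indicator function of the marked sub-paths.
By~\eqref{eq-nest}, the square of $(Z_{1}\chi)(g_X)$ counts the pairs $(A,B)$ with $g_A, g_B$ marked and $A \cup B \subseteq X$.
By inclusion--exclusion,
\[ \mu_\circ = Z_{-1}\bigl((Z_{1}\chi)^2\bigr). \]

It remains to compute $Z_\varepsilon u$ from $u$.
Let $s_1, \dotsc, s_r$ be the elements of $S$ in their order in $g$.
Let $u_i(g)$ be the sum~\eqref{eq-Z} restricted to the sets $X$ that contain all $s_j$ with $j > i$.
Then $u_0 = u$ and $u_m = Z_\varepsilon u$.
If $i > r$ or $r = 1$, then $u_i(g) = u_{i-1}(g)$.
Otherwise, we split the sum according to whether $s_i \in X$ and obtain from~\eqref{eq-nest}
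\[ u_i(g) = u_{i-1}(g) + \varepsilon\, u_{i-1}\bigl(g_{S \setminus \{s_i\}}\bigr). \qedhere \]
\end{proof}

By Corollary~\ref{cor-rec} and induction, the optimum delay of a sub-path on $r$ inputs has the form $a(t_i) + k$ with $0 \le k < r$.
It therefore lies in the set $\Delta := \{a(t_i) + k : 0 \le i, k \le m-1\}$.

\begin{algorithm}\label{alg}
Set $\delta(g) := a(t_i)$ if the sub-path $g$ is a single input $t_i$, and $\delta(g) := \infty$ otherwise.
Then, for each $d \in \Delta$ in increasing order, perform the following round.
\begin{enumerate}
 \item Mark exactly the sub-paths $g$ with $\delta(g) \le d-1$.
 \item Compute $\mu_\land$ and $\mu_\lor$ by Lemma~\ref{lem-cover}.
 \item Set $\delta(g) := d$ for all $g$ with $\delta(g) = \infty$ and $\mu_\land(g) + \mu_\lor(g) > 0$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm-alg}
For every generalized \aop{} on $m$ inputs with arbitrary arrival times, the optimum delay and a delay-optimum formula can be computed in time $\bigO(m^3 2^m) \subseteq \bigO(2.02^m)$.
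\end{theorem}

\begin{proof}
Algorithm~\ref{alg} has the following invariant: before round $d$, we have $\delta(g) = \opt(g)$ if $g$ is a single input or $\opt(g) < d$, and $\delta(g) = \infty$ otherwise.
This is true before the first round.
If it is true before round $d$, then the marked sub-paths are those with optimum delay at most $d-1$.
By~\eqref{eq-rec}, step~3 then assigns $d$ to exactly those sub-paths on at least two inputs whose optimum delay is $d$.
As all optimum delays lie in $\Delta$, the invariant is preserved, and $\delta = \opt$ at the end.

We represent sub-paths by their input sets and compute the pointers in time $\bigO(m^2 2^m)$.
There are at most $m^2$ rounds, each taking time $\bigO(m 2^m)$.

To construct a formula, we search for a partition attaining the minimum in~\eqref{eq-rec}, at a cost of $\bigO(m)$ per partition, and recurse on both parts.
On recursion level $j < m$, there are at most $2^j$ calls.
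Each has at most $m-j$ inputs and thus tries $\bigO(2^{m-j})$ partitions.
This takes time $\bigO(m^2 2^m)$ in total.
\end{proof}

\section{Improved Algorithm for Depth Optimization of \AOP{}s}\label{sec-depth}

Now let all arrival times be $0$, and let the word $\Gamma = \circ_0 \cdots \circ_{m-2}$ be alternating.
The \emph{gate word} of a sub-path is the sequence of its operations.
The gate words that occur are the subsequences of $\Gamma$.
Sub-paths with the same gate word differ only in the names of their inputs, so they can share a table entry, as observed in~\cite{BHS}.

\begin{theorem}\label{thm-depth}
A depth-optimum formula for an \aop{} on $m$ inputs can be computed in time $\bigO(m^2\varphi^m) \subseteq \bigO(1.619^m)$, where $\varphi = (1+\sqrt5)/2$.
\end{theorem}

\begin{proof}
The gate word of $g_{S\setminus\{s_i\}}$ is determined by $\circ$, $i$, and the gate word of $g$.
Hence all values computed in Lemma~\ref{lem-cover} and Algorithm~\ref{alg} depend only on gate words, and we run the algorithm on these.

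Let $w_n$ be the number of distinct subsequences of an alternating word of length $n$.
A subsequence is empty, or can be taken to start at the first position, or else at the second.
So $w_n = 1 + w_{n-1} + w_{n-2}$ for $n \geq 2$, and there are $w_{m-1} \in \bigO(\varphi^m)$ gate words.
We generate them by this recursion and store them, encoded as integers, in a balanced search tree.
Each pointer is then found in time $\bigO(m)$.
As $|\Delta| = m$, the algorithm takes time $\bigO(m^2\varphi^m)$.

The formula is constructed as before.
Every same-gate set has at most $m/2+1$ elements, so one call takes time $\bigO(m2^{m/2})$.
There is one call for each vertex of the resulting formula.
Its depth is $\bigO(\log m)$ by the bound of~\cite{KS} quoted in the introduction, using duality and, for even $m$, one more gate.
So the number of calls is polynomial in $m$, and their total cost is negligible because $\sqrt2 < \varphi$.
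\end{proof}

The dynamic program of~\cite{BHS} lists partitions explicitly, which also allows it to break ties by size.
For depth optimization, it only tries partitions $S^\circ(g) = S_1 \cupdot S_2$ in which $S_1$ meets every maximal run of $\circ$-signals in a prefix.
Call these \emph{conform}.
The bound in \cite[Theorem~5.6]{BHS} comes from counting them.
Although Theorems~\ref{thm-alg} and~\ref{thm-depth} do not need this count, it has a short derivation as well.

\begin{proposition}
Choose one sub-path for each gate word.
Together, these sub-paths have $\bigO(\alpha^m)$ conform partitions, where $\alpha^2 = \beta$ is the largest real root of $z^3 - 5z^2 + 4z - 1$, and $\alpha < 2.02$.
\end{proposition}

\begin{proof}
Fix $\circ$.
A run of $k$ equal letters in a gate word spans at least $2k-1$ positions of $\Gamma$.
If it is a $\circ$-run, it has $k+1$ prefixes, and otherwise it offers no choice.
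So we weight the two kinds of runs by
\[
 U = \sum_{k \ge 1} (k+1)x^{2k-1} = \frac{x(2-x^2)}{(1-x^2)^2}
 \qquad\text{and}\qquad
 V = \sum_{k \ge 1} x^{2k-1} = \frac{x}{1-x^2}.
\]
Since the two kinds alternate, the total weight of all words is
\[
 \frac{(1+U)(1+V)}{1-UV} = \frac{P(x)}{1 - 5x^2 + 4x^4 - x^6}
\]
for a polynomial $P$.
Allowing two choices for the last input, the number of conform partitions is at most twice the sum of the coefficients of $x^0, \dotsc, x^{m-1}$.
We have $4 < \beta < 4.08$.
The other two roots of the cubic have sum $5-\beta \in (0,1)$ and product $1/\beta \in (0,1)$, so their modulus is below $1$.
The zeros of the denominator nearest to the origin are therefore the simple zeros $\pm 1/\alpha$, and the coefficient of $x^n$ is $\bigO(\alpha^n)$.
\end{proof}

\section*{Conclusions}

The structure theorem rests on one property of generalized \aop{}s: every term in~\eqref{eq-dnf} has an input that occurs in no other term.
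Setting these inputs to $0$ makes the obvious lower and upper bounds on a sub-formula meet.
The resulting recursion can be evaluated in polynomial time per sub-path, which lowers the base of the running time from $3$ to $2$ in general, and from $2.02$ to $1.619$ for the depth of \aop{}s.
Our arguments do not decide whether the optimum depth can be computed in time polynomial in $m$.

\end{document}
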